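\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ona}{\overline{\nabla}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Volume growth and eigenvalue of self-shrinkers]
{Short proofs of the volume growth and eigenvalue estimates for self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Xin proved that a properly immersed self-shrinker has at most
Euclidean volume growth. We obtain their theorem, with an explicit constant,
by computing the divergence of one vector field. We also prove their lower
bound for the first eigenvalue of the operator $\cL$ without Reilly's formula
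or any boundary value problem, and recall how their compactness theorem follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $X:M^n\to\R^{n+m}$ be a smooth immersion of a manifold without boundary,
and give $M$ the induced metric. Split the position vector into its tangential
and normal parts, $X=X^T+X^N$, and let $H=\Delta X$ be the mean curvature
vector. The immersion is a \emph{self-shrinker} when
\begin{equation}\label{shrinker}
H=-\tfrac12X^N.
\end{equation}
Equivalently, $\sqrt{-t}\,M$ moves by mean curvature for $t<0$. Such solutions
model the singularities of the flow; see Huisken \cite{H} and
Colding--Minicozzi \cite{CM1}.

Integration by parts on a non-compact self-shrinker usually needs a bound on
the volume $V(r)$ of $D_r=\{p\in M:|X(p)|\le r\}$. The main theorem of Ding and
Xin \cite[Theorems 1.1 and 2.2]{DX} says that properness is enough for this:
$V(r)\le Cr^n$ for $r\ge1$, with $C$ determined by $n$ and the volume inside
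radius $8n$. Our main purpose is to give a proof of a few lines, which yields
the following form of the theorem.

\begin{theorem}\label{volume}
Let $M^n$ be a properly immersed self-shrinker in $\R^{n+m}$. Then
\begin{equation}\label{ratio}
\frac{V(r)}{r^n}\le 2\,\frac{V(a)}{a^n}\qquad\text{for } r\ge a\ge2\sqrt n .
\end{equation}
In particular, $V(r)\le V(2\sqrt n)\,r^n\le V(8n)\,r^n$ for all $r\ge1$.
\end{theorem}

Three kinds of proof are in the literature. Ding and Xin differentiate a
Gaussian integral with respect to its scale, and then bound the Gaussian volume
by an iteration. This method was developed further by Cheng--Zhou \cite{ChZ}
and, recently, Tavares--Zhou \cite{TZ}. Li and Wei \cite[Lemmas 2.1 and 2.2]{LW}
adapt an argument of Cao--Zhou \cite{CZ} for Ricci solitons. By the coarea
formula they find a differential relation between $V(r)$ and $\int_{D_r}|H|^2$,
which they integrate by parts in $r$ before absorbing an error term. Finally,
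as Brendle and Tsiamis note in \cite[Section 2]{BT}, one can pass to the flow
$\sqrt{-t}\,M$ and use Brakke's local area bound (\cite{Bra},
\cite[Proposition 4.9]{E}), which is proved by following the integral of a
space-time cut-off function along the flow.

Each of these proofs derives and then integrates a differential relation in a
parameter, whether scale, radius or time. The proof in Section 2 has no such
step. It consists of the pointwise inequality
\[
\dv\Big(\big(2r^n|X|^{-n}-1\big)X^T\Big)\le-n
\qquad\text{where } 2\sqrt n\le|X|\le r,
\]
and the divergence theorem.

\begin{remark}
The closest earlier result is \cite[Lemma 2.2]{LW}, which implies
\eqref{ratio}; our contribution is the argument and not the inequality. The
idea of combining $|X|^{-n}X^T$ and $X^T$ is taken from the proof of the
monotonicity formula for minimal submanifolds by the divergence theorem; see
\cite[Section 2]{Bre}.
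\end{remark}

The second result of \cite{DX} concerns the operator
$\cL=\Delta-\frac12\langle X,\nabla\,\cdot\,\rangle$ of \cite{CM1}, which is
symmetric for the weight $\rho=e^{-|X|^2/4}$. On a compact $M$ its first
eigenvalue is
\[
\lambda_1=\inf\Big\{\int_M|\nabla f|^2\rho\ :\ f\in C^\infty(M),\
\int_Mf^2\rho=1,\ \int_Mf\rho=0\Big\}.
\]
Ding and Xin \cite[Theorem 1.3]{DX} showed that
$\lambda_1\in[\frac14,\frac12]$ for embedded hypersurfaces, by the method of
Choi--Wang \cite{CW}: extend an eigenfunction to one side of $M$ by solving a
Dirichlet problem, and apply a Reilly formula. Cheng--Mejia--Zhou \cite{CMZ}
shortened the proof by imposing a Neumann condition on a convex outer boundary,
and Brendle--Tsiamis \cite{BT} treated the non-compact case. Both papers also
rest on an elliptic problem in the complement of $M$ and on Reilly's formula.
In Section 3 we use instead Hermite polynomials and the Cauchy--Schwarz
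inequality. The constant $\frac14$ then comes from $(k-\frac12)^2>k(k-1)$.

\begin{theorem}\label{eigen}
Every compact embedded self-shrinker $M^n\subset\R^{n+1}$ has
$\frac14<\lambda_1\le\frac12$.
\end{theorem}

We regard an eigenfunction on $M$ as a measure on the ambient space, and expand
it in ambient eigenfunctions. Such an expansion, together with the ambient heat
kernel, appears in the work of Chen \cite{C} on minimal hypersurfaces of
constant scalar curvature in the sphere. There it bounds an energy from above,
while the Choi--Wang inequality still comes from Reilly's formula.

Let $S_{g,D}$ be the set of compact embedded self-shrinkers in $\R^3$ whose
genus is at most $g$ and whose diameter is at most $D$. The eigenvalue estimate
has the following consequence \cite[Theorem 1.4]{DX}.

\begin{theorem}\label{compact}
Every sequence in $S_{g,D}$ has a subsequence converging in $C^k$, for all $k$,
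to a member of $S_{g,D}$.
\end{theorem}

We include the deduction for completeness and claim nothing new in it. Like the
one in \cite{DX}, it quotes the Yang--Yau inequality and existing compactness
theory.

Throughout, $\nabla$, $\dv$, $\Delta$ and the measure $\mu$ belong to $M$, so
volumes are counted with multiplicity. We omit $d\mu$ from integrals. Operators
on Euclidean space carry a bar, and $B_s(x)$ is a Euclidean ball. For a
hypersurface, $\nu$ is a local unit normal, whose sign will never matter.

\section{Volume Growth}

\begin{proof}[\textbf{Proof of Theorem \ref{volume}}]
Since $X^T=\frac12\nabla|X|^2$, equation \eqref{shrinker} gives
\begin{equation}\label{divX}
\dv X^T=n+\langle H,X\rangle=n-\tfrac12|X^N|^2 .
\end{equation}
Hence, where $X\ne0$,
\[
\dv\frac{X^T}{|X|^n}
=\frac1{|X|^n}\Big(n-\frac{|X^N|^2}2-n\frac{|X^T|^2}{|X|^2}\Big)
=\frac{|X^N|^2}{|X|^n}\Big(\frac n{|X|^2}-\frac12\Big).
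\]
Let $r>a\ge2\sqrt n$ and put $Y=(2r^n|X|^{-n}-1)X^T$. On $D_r\setminus D_a$ we
get
\begin{equation}\label{divY}
\dv Y=-n-\frac{|X^N|^2}2
\bigg[\frac{r^n}{|X|^n}\Big(2-\frac{4n}{|X|^2}\Big)-1\bigg]\le-n,
\end{equation}
because both factors of the product in the bracket are at least $1$.

By properness $D_r$ is compact. Suppose first that $a$ and $r$ are regular
values of $|X|$. The outward unit conormal of $D_a$ and of $D_r$ is then
$X^T/|X^T|$, so the flux of $Y$ through $\partial D_r$ is nonnegative. By
\eqref{divY}, the divergence theorem and \eqref{divX},
\[
n\big(V(r)-V(a)\big)
\le\Big(\frac{2r^n}{a^n}-1\Big)\int_{\partial D_a}|X^T|
=\Big(\frac{2r^n}{a^n}-1\Big)\int_{D_a}\dv X^T
\le\Big(\frac{2r^n}{a^n}-1\Big)nV(a).
\]
This is \eqref{ratio}. It extends to all $r\ge a\ge2\sqrt n$, since regular
values are dense by Sard's theorem and $V$ is continuous from the right.

Finally take $a=2\sqrt n$. For $r\ge a$, \eqref{ratio} gives
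$V(r)\le V(a)r^n$, as $a^n\ge2$. For $1\le r\le a$ the same bound holds because
$V(r)\le V(a)$.
\end{proof}

\section{The First Eigenvalue and Compactness}

We begin with the classical facts on Hermite polynomials that we need; see
\cite[Chapter 1]{T}, up to normalization. Let $(\cdot,\cdot)$ and $\|\cdot\|$
be the $L^2$ product and norm for the probability measure
$(4\pi)^{-(n+1)/2}e^{-|x|^2/4}dx$ on $\R^{n+1}$. For vectors and matrices we
sum over the entries. Let $h_0,h_1,\dots$ be the orthonormal Hermite
polynomials for the standard Gaussian measure on $\R$. The products
$\phi_\alpha(x)=\prod_ih_{\alpha_i}(x_i/\sqrt2)$ are orthonormal and span all
polynomials. Let $\cP_k$ be the span of those with $|\alpha|=k$, and let
$\cP_k=\{0\}$ for $k<0$.

The operator
$\overline\cL=\overline\Delta-\frac12\langle x,\ona\,\cdot\,\rangle$ acts on
$\cP_k$ as $-\frac k2$, and partial derivatives map $\cP_k$ to $\cP_{k-1}$.
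Integrating by parts twice therefore gives
\begin{equation}\label{hess}
\|\ona^2p\|^2=\frac{k-1}2\|\ona p\|^2=\frac{k(k-1)}4\|p\|^2
\qquad\text{for }p\in\cP_k .
\end{equation}
Mehler's formula states that, for $0<q<1$ and locally uniformly in $x,y$,
\begin{equation}\label{mehler}
K_q(x,y):=\sum_\alpha q^{|\alpha|}\phi_\alpha(x)\phi_\alpha(y)
=(1-q^2)^{-\frac{n+1}2}
\exp\Big(\frac{q(|x|^2+|y|^2)}{4(1+q)}-\frac{q|x-y|^2}{4(1-q^2)}\Big).
\end{equation}

For a continuous scalar or matrix function $w$ on a compact hypersurface $M$,
define the polynomial
$w_k=\sum_{|\alpha|=k}\big(\int_Mw\phi_\alpha\rho\big)\phi_\alpha$, with
$w_k=0$ for $k<0$. Directly from the definitions,
\begin{gather}
(w_k,p)=\int_M\langle w,p\rangle\rho
\qquad\text{if the entries of $p$ lie in }\cP_k,\label{pair}\\
\sum_{k\ge0}q^k\|w_k\|^2
=\int_M\int_MK_q(x,y)\langle w(x),w(y)\rangle\rho(x)\rho(y).\label{sum}
\end{gather}
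The next lemma is where embeddedness matters. It does not use the self-shrinker
equation.

\begin{lemma}\label{abel}
Let $M^n\subset\R^{n+1}$ be a smooth compact embedded hypersurface, let $u$ be
a continuous function on $M$, and put $W=u\,\nu\otimes\nu$. Then
\[
\lim_{q\to1^-}\ \sum_{k\ge0}q^k\big(\|W_{k-2}\|^2-\|u_k\|^2\big)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{sum} the series equals
\begin{equation}\label{double}
\int_M\int_MK_q(x,y)\big(q^2\langle\nu(x),\nu(y)\rangle^2-1\big)
u(x)u(y)\rho(x)\rho(y).
\end{equation}
Below, $C$ denotes constants that depend only on $M$ and $u$. As $M$ is compact
and embedded, the smooth map $\nu\otimes\nu$ is Lipschitz for the Euclidean
distance. Thus
\[
1-\langle\nu(x),\nu(y)\rangle^2
=\tfrac12\big|(\nu\otimes\nu)(x)-(\nu\otimes\nu)(y)\big|^2\le C|x-y|^2 .
\]
Let $q\ge\frac12$ and $t=1-q^2$. By \eqref{mehler}, the absolute value of the
integrand in \eqref{double} is at most
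\[
Ct^{-\frac{n+1}2}\big(t+|x-y|^2\big)e^{-\frac{|x-y|^2}{8t}}
\le Ct^{\frac{1-n}2}e^{-\frac{|x-y|^2}{16t}} .
\]
A smooth compact hypersurface satisfies $\mu(M\cap B_s(x))\le Cs^n$ for all $x$
and $s$, so the integral of the last exponential over $y\in M$ is at most
$Ct^{n/2}$. Hence \eqref{double} is $O(\sqrt t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{eigen}}]
A smooth function $f$ on $\R^{n+1}$ satisfies
$\Delta f=\overline\Delta f-\ona^2f(\nu,\nu)+\langle H,\ona f\rangle$ along
$M$. By \eqref{shrinker} this becomes
\begin{equation}\label{restrict}
\ona^2f(\nu,\nu)=\overline\cL f-\cL f .
\end{equation}
In particular $\cL x_i=-\frac12x_i$ for each coordinate function, and so
$\lambda_1\le\frac12$.

Suppose that $\lambda_1\le\frac14$. Since $M$ is compact, there is a smooth
$u\not\equiv0$ with $\cL u=-\lambda_1u$ and $\int_Mu\rho=0$. The last condition
says that $u_0=0$. Put $W=u\,\nu\otimes\nu$. Using \eqref{pair},
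\eqref{restrict} with $f=u_k$, and the symmetry of $\cL$, we find
\[
(W_{k-2},\ona^2u_k)=\int_Mu\,\ona^2u_k(\nu,\nu)\rho
=\Big(\lambda_1-\frac k2\Big)\int_Mu\,u_k\,\rho
=\Big(\lambda_1-\frac k2\Big)\|u_k\|^2 .
\]
For $k=1$ the left side vanishes, so $u_1=0$. For $k\ge2$, the Cauchy--Schwarz
inequality and \eqref{hess} give
\[
\big(k-\tfrac12\big)\|u_k\|\le(k-2\lambda_1)\|u_k\|
\le\sqrt{k(k-1)}\,\|W_{k-2}\| .
\]
As $k-\frac12>\sqrt{k(k-1)}$, we conclude that $\|W_{k-2}\|\ge\|u_k\|$ for
every $k\ge0$, with strict inequality whenever $u_k\ne0$.

The power series in Lemma \ref{abel} thus has nonnegative coefficients and
tends to $0$ as $q\to1^-$. All its coefficients must vanish, so $u_k=0$ for
every $k$. By \eqref{pair}, $\int_Mup\rho=0$ for every polynomial $p$. The
Stone--Weierstrass theorem now gives $u\equiv0$, a contradiction.
\end{proof}

For the compactness theorem, and only there, we quote three results.
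\begin{enumerate}
\item[(a)] (Yang--Yau \cite{YY}.) On a closed connected orientable Riemannian
surface of genus $g$, the product of the area and the first positive eigenvalue
of the Laplacian is at most $8\pi(1+g)$.
\item[(b)] (Monotonicity \cite[\S17]{S}.) If a closed surface $M\subset\R^3$
has $|H|\le\Lambda$, then $e^{\Lambda s}s^{-2}\mu(M\cap B_s(x))$ is
nondecreasing in $s$ for each $x\in\R^3$.
\item[(c)] (Colding--Minicozzi \cite[Theorem 0.2]{CM2}.) Fix $g$ and $C$. The
smooth complete embedded self-shrinkers $M\subset\R^3$ without boundary that
have genus at most $g$ and satisfy $\mu(M\cap B_s(x))\le Cs^2$ for all
$x\in\R^3$ and $s>0$ form a compact space for $C^k$ convergence on compact
sets, for every $k\ge2$.
\end{enumerate}

\begin{proof}[\textbf{Proof of Theorem \ref{compact}}]
Let $M\in S_{g,D}$. It is connected because $\lambda_1>0$, and orientable
because it is closed and embedded. Multiply its metric by $\rho$. The area
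element becomes $\rho\,d\mu$, while the Dirichlet integral remains
$\int_M|\nabla f|^2\ge\int_M|\nabla f|^2\rho$. The new metric therefore has
first eigenvalue at least $\lambda_1>\frac14$, and (a) gives
\[
\int_M\rho\le32\pi(1+g).
\]
By \eqref{restrict}, $\cL|X|^2=4-|X|^2$. This function has weighted integral
zero, so $|X|\le2$ somewhere on $M$, and $|X|\le R:=D+2$ everywhere. It follows
that $|H|\le R/2$ and that $\mu(M)\le A:=32\pi(1+g)e^{R^2/4}$. Hence
\[
\mu(M\cap B_s(x))\le Ae^{R/2}s^2\qquad\text{for all }x\in\R^3,\ s>0,
\]
by (b) when $s\le1$ and trivially when $s\ge1$. So (c) applies to any sequence
in $S_{g,D}$. All the surfaces lie in one ball, so the subsequence given by (c)
converges globally, and its limit is compact with diameter at most $D$.
\end{proof}

\end{document}
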